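\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convergence and oscillation in networks\\ with heterogeneous congestion control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
If all users of a communication network perceive the same link prices, the dual algorithm of congestion control is a gradient flow, and converges. We settle the question whether convergence survives when different protocols perceive prices differently. It does for at most three links, and for routes of at most two links. It fails for four links and two protocols, even though the equilibrium is unique and there are no delays.

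\medskip\noindent
For $L$ links, we show that the largest disagreement between protocols which guarantees a unique and stable equilibrium is $L^{-(1/2+o(1))L}$. Stable limit cycles occur at that same scale. A smaller positive tolerance, independent of utilities and capacities, guarantees global convergence. If the number of links is unrestricted, two arbitrarily similar protocols can approximate any smooth dynamics.
\end{abstract}

\tableofcontents

\section{Congestion control and oscillations}\label{sec1}

Congestion control is a feedback loop between the links of a network and its users. Each link turns its load into a price, such as a queueing delay or a loss probability. Each user, or \emph{source}, adapts its sending rate to the prices along its route. Different protocols listen to different signals, however. The same congested link may look expensive to one source and cheap to another. Our subject is the effect of this disagreement on the global dynamics.

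We use the model of Tang, Wang, Low and Chiang \cite{TWLC07}. There are links $l=1,\ldots,L$ with capacities $c_l>0$, gains $\gamma_l>0$ and prices $p_l>0$. Each of finitely many sources $i$ has a nonempty \emph{route} $R_i\subseteq\{1,\ldots,L\}$ and a \emph{protocol} $j(i)$. Protocol $j$ perceives the price of link $l$ as $m^j_l(p_l)$. Source $i$ sends at rate $x_i(q_i)$, where
\begin{equation}\label{eq:q}
q_i=\sum_{l\in R_i} m_l^{j(i)}(p_l).
\end{equation}
The \emph{demand} $x_i$ is the inverse of the marginal utility of the source. Logarithmic utilities, for example, give $x_i(q)=w_i/q$ with weights $w_i>0$. The \emph{dual algorithm} adjusts each price to the excess load:
\begin{equation}\label{eq:dual}
\dot p_l=\gamma_l\,\bigl(y_l(p)-c_l\bigr),\qquad y_l(p):=\sum_{i:\ l\in R_i}x_i(q_i).
\end{equation}
Only congestible links are listed, so any set of links may be a route.

For a single protocol with $m_l(p_l)=p_l$, system \eqref{eq:dual} is a scaled gradient flow of the convex dual of a utility maximization problem. This accounts for global convergence in the theory of Kelly, Maulloo and Tan \cite{KMT98} and of Low and Lapsley \cite{LL99}. With several protocols there is no such potential, in general.

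Much is known about the equilibria. In \cite{TWLC05,TWLC07} they are shown to exist, and to be generically finite and odd in number. Those papers also give examples with several equilibria, and sufficient conditions for uniqueness. Local stability is studied further in \cite{TWLC10}. The stability results are local, and they leave the global dynamics open. Must prices converge? Is uniqueness of the equilibrium enough? How closely do protocols have to agree? We are not aware of previous answers, and we address all three questions.

One comparison deserves mention at the outset. A sufficient condition for uniqueness is stated in \cite{TWLC07} in the form
\begin{equation}\label{eq:old}
a_l\le (m^j_l)'\le 2^{1/L}a_l\qquad\text{for all } j,l,
\end{equation}
with constants $a_l>0$. For arbitrary routes, a tolerance of that size does not suffice. The correct one is superexponentially small in $L$. Section \ref{sec6} gives networks which satisfy \eqref{eq:old}, but have several equilibria or a stable limit cycle.

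The reason is that large values of $|x_i'|$ impose nearly rigid linear relations between prices. Such relations can amplify a tiny disagreement into a strong one-way coupling. We use that coupling to close a negative feedback cycle of length three.

Section \ref{sec2} states our results. Section \ref{sec3} collects the general tools. In section \ref{sec4} we construct the amplified feedback cycle and determine its spectrum. The proofs of the main results follow in section \ref{sec5}, and the examples in section \ref{sec6}.

\section{Main results}\label{sec2}

Throughout we assume the following.
\begin{itemize}
\item[(A1)] Each price map $m^j_l$ is $C^1$ on $[0,\infty)$ and unbounded, with $m^j_l(0)=0$ and $(m^j_l)'>0$.
\item[(A2)] Each demand $x_i$ is $C^1$ on $(0,\infty)$, with $x_i'<0$, $x_i(0^+)=\infty$ and $x_i(\infty)=0$.
\item[(A3)] Each link $l$ has a \emph{local source}, i.e.\ a source with route $\{l\}$.
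\end{itemize}
These assumptions keep prices bounded, and bounded away from zero; see lemma \ref{lem:box}.

\begin{defi}\label{def:spread}
A network has \emph{spread at most} $\delta$ if
\begin{equation}\label{eq:spread}
1\le (m^j_l)'\le 1+\delta\qquad\text{for all } j,l.
\end{equation}
\end{defi}

The more general bounds $a_l\le (m^j_l)'\le(1+\delta)a_l$ reduce to \eqref{eq:spread} in the variables $a_lp_l$, with gains $a_l\gamma_l$. In particular, \eqref{eq:old} corresponds to $\delta=2^{1/L}-1$.

We begin with convergence.

\begin{thm}\label{thm:conv}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] If $L\le3$, every solution of \eqref{eq:dual} converges to an equilibrium.
\item[(ii)] If every route has at most two links, there is a unique equilibrium, and it attracts every solution exponentially.
\item[(iii)] There is $\delta_*>0$, depending only on $L$ and the gains, such that the conclusion of (ii) holds for every network with spread at most $\delta_*$. For equal gains we may take $\delta_*=(8L^{L/2})^{-L}$.
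\end{itemize}
\end{thm}

Both (i) and (ii) are sharp, by a single example. Consider a ring of four links, with four local sources and with four sources on the routes
\begin{equation}\label{eq:ring}
\{1,2\},\qquad\{2,3\},\qquad\{3,4\},\qquad\{4,1,2\}.
\end{equation}
The last source uses a second protocol, and perceives the total price $p_4+p_1+\kappa p_2$ with $\kappa\ge1$. All other sources perceive the prices $p_l$ themselves.

\begin{thm}\label{thm:four}
The ring \eqref{eq:ring} has the following properties.
\begin{itemize}
\item[(i)] The equilibrium is unique, for all $\kappa\ge1$, all demands and all capacities.
\item[(ii)] With logarithmic utilities, there are parameters which admit a nonconstant periodic solution. There are also parameters for which almost every solution fails to converge.
\item[(iii)] An arbitrarily $C^1$-small change of one of these demands produces an asymptotically stable periodic orbit, for suitable parameters.
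\end{itemize}
\end{thm}

Next we determine how much disagreement a network can tolerate. Let $\delta_L$ be the supremum of all $\delta$ such that every network with $L$ links and spread at most $\delta$ has exactly one equilibrium, which is linearly stable. Routes, demands, capacities and gains are arbitrary here.

\begin{thm}\label{thm:tol}
For all $L$ we have
\begin{equation}\label{eq:lower}
\delta_L\ \ge\ \delta_0(L):=\frac{1}{4L\,(2L)^{L/2}}\,.
\end{equation}
Conversely, there are networks with $L$ links, two protocols and spread $L^{-(1/2+o(1))L}$ which have several equilibria. There are also such networks with an unstable equilibrium and an asymptotically stable periodic orbit. In particular,
\begin{equation}\label{eq:sharp}
\delta_L=L^{-(1/2+o(1))L}\qquad\text{as } L\to\infty.
\end{equation}
\end{thm}

In the examples of theorem \ref{thm:tol}, just one source misjudges the price of just one link. With more links and sources, any dynamics can be approximated. Compare Smale's theorem on general competitive systems \cite{Sma76}.

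\begin{thm}\label{thm:univ}
Let $g$ be a smooth vector field on a closed ball $\Omega\subset\R^d$, and let $\delta,\varepsilon>0$. Then there is a network with two protocols, linear price maps and spread at most $\delta$, with the following property. System \eqref{eq:dual} has a normally attracting, locally invariant manifold, parametrized by $\Omega$, on which its vector field is $\varepsilon$-close to $g$ in $C^1$.
\end{thm}

\section{Equilibria, convergence and Hopf bifurcation}\label{sec3}

Let $\Gamma=\mathrm{diag}(\gamma_l)$, and let $r_i\in\{0,1\}^L$ be the indicator vector of $R_i$. The Jacobian of \eqref{eq:dual} is $-\Gamma N(p)$, where
\begin{equation}\label{eq:N}
N=\sum_i d_i\,r_i\tilde r_i^{\,T},\qquad d_i:=-x_i'(q_i)>0,\qquad
\tilde r_{il}:=r_{il}\,(m_l^{j(i)})'(p_l).
\end{equation}
We call $d_i$ the \emph{slope} of source $i$. Let $R$ and $\tilde R$ be the matrices with columns $r_i$ and $\tilde r_i$. By the Cauchy--Binet formula, the principal minor of $N$ on a set $I$ of links is
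\begin{equation}\label{eq:CB}
\det N_I=\sum_{|J|=|I|}\det R_{IJ}\,\det\tilde R_{IJ}\prod_{i\in J}d_i\,.
\end{equation}

\begin{lem}\label{lem:box}
There is a forward invariant box $[\underline p,\overline p]^L\subset(0,\infty)^L$ which every solution enters. Equilibria exist. An equilibrium with $\det N<0$ is never the only one.
\end{lem}

\begin{proof}
For small $p_l$, the local source alone makes $y_l>2c_l$. For large $p_l$, all sources through $l$ perceive large prices, so that $y_l<c_l/2$. Both bounds are uniform in the other prices. This provides the box. The vector field $c-y$ points outward on its boundary, and therefore has Brouwer degree $+1$. Its derivative is $N$. A zero with $\det N<0$ contributes $-1$ to the degree.
\end{proof}

We quote three standard results.

\emph{Univalence} \cite{GN65}. A $C^1$ map on a box is injective if all principal minors of its Jacobian are positive everywhere.

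\emph{Autonomous convergence} \cite{Smi86,LM95}. Let $f$ be a $C^1$ vector field on an open convex set, with a compact absorbing subset. Suppose that, at every point, the second additive compound of $Df$ has negative diagonal and is strictly diagonally dominant by columns. Then every $\omega$-limit set is a single equilibrium.

\emph{Hopf bifurcation} \cite[chapters 3 and 5]{Kuz04}. Consider a smooth one-parameter family of vector fields with a fixed equilibrium. Suppose a simple pair of eigenvalues $\pm\mathrm i\omega$, $\omega>0$, crosses the imaginary axis transversely, while all other eigenvalues have negative real part. We call this a \emph{simple Hopf point}. Then nonconstant periodic solutions bifurcate. If the first Lyapunov coefficient $\ell_1$ is negative, they are asymptotically stable, and they occur where the equilibrium is unstable. Moreover,
\begin{equation}\label{eq:l1}
\ell_1=\frac1{2\omega}\re\bigl(\bar u^TC(v,v,\bar v)\bigr)+\ell_1^{(2)}.
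\end{equation}
Here $C$ is the third derivative of the vector field, and $\ell_1^{(2)}$ only involves its first two derivatives. The vectors $v$ and $\bar u^T$ are right and left eigenvectors for $\mathrm i\omega$, with $\bar u^Tv=1$.

\begin{lem}\label{lem:super}
Let a family of networks with smooth demands and linear price maps have a simple Hopf point at $p=(1,\ldots,1)$. Assume that the local sources perceive $q=p_l$. Then an arbitrarily $C^1$-small change of one local demand makes $\ell_1<0$, without changing the equilibrium or its linearization.
\end{lem}

\begin{proof}
Since $\sum_l\bar u_lv_l=1$, some link $l$ satisfies $\re(\bar u_lv_l)>0$. Let $\psi$ be smooth with compact support, and equal to $1$ near $0$. Subtract
\[
\beta\,(q-1)^3\,\psi\bigl((q-1)/\rho\bigr)
\]
from the demand of the local source at $l$. Derivatives of order at most two at $q=1$ remain unchanged. By \eqref{eq:l1}, the coefficient $\ell_1$ decreases by
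\[
3\beta\gamma_l\,\omega^{-1}|v_l|^2\re(\bar u_lv_l).
\]
Fix $\beta$ so large that $\ell_1<0$. The $C^1$-norm of the change is $O(\beta\rho^2)$. For small $\rho$ it is as small as desired, and (A2) persists.
\end{proof}

\section{Amplified feedback cycles}\label{sec4}

In this section we prescribe the equilibrium and the slopes independently, and arrange for one feedback cycle to dominate the linearization. For this device in the context of reaction networks, see \cite{Fie19}.

Logarithmic utilities give us enough freedom. Take any linear price maps and any numbers $d_i>0$. Let $q_i^*$ be the value of \eqref{eq:q} at $p^*=(1,\ldots,1)$, and put
\begin{equation}\label{eq:real}
x_i(q)=d_i(q_i^*)^2/q,\qquad c=y(p^*).
\end{equation}
Then $p^*$ is an equilibrium, with slopes $d_i$.

Certain sources, called \emph{ties}, will have a common large slope $t$. They perceive the true prices. Let their routes be the rows of an $s\times L$ matrix $T$ of rank $s$. Choose a matrix $Z$ whose columns form a basis of $\ker T$, such that
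\begin{equation}\label{eq:norm}
Z^T\Gamma^{-1}Z=\mathrm{Id}.
\end{equation}
The matrix $H:=T\Gamma T^T$ is positive definite. We introduce coordinates $(\xi,\eta)$ by
\begin{equation}\label{eq:coord}
\begin{gathered}
p-p^*=Z\xi+\Gamma T^T\eta,\\
\xi=Z^T\Gamma^{-1}(p-p^*),\qquad \eta=H^{-1}T(p-p^*).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:stiff}
Let $N=tT^TT+N_0$, with $N_0$ independent of $t$. Then
\[
t^{-s}(\det H)^{-1}\det(\lambda+\Gamma N)
\]
is a polynomial in $\lambda$, $1/t$ and the entries of $N_0$. At $1/t=0$ it equals $\det(\lambda+Z^TN_0Z)$. As $t\to\infty$, exactly $L-s$ eigenvalues of $-\Gamma N$ converge to those of $-Z^TN_0Z$. The real parts of the other $s$ eigenvalues tend to $-\infty$, locally uniformly in $N_0$.
\end{lem}

\begin{proof}
In the coordinates \eqref{eq:coord}, the matrix $\Gamma N$ becomes
\[
\begin{pmatrix} Z^TN_0Z & *\\ * & tH+*\end{pmatrix},
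\]
where the starred blocks are linear in $N_0$ and independent of $t$. Divide the last $s$ rows of the characteristic determinant by $t$. This proves the claims on the polynomial and on its bounded roots. Finally, $s$ eigenvalues of $t^{-1}\Gamma N$ converge to the positive eigenvalues of $H$.
\end{proof}

\begin{defi}\label{def:amp}
An \emph{amplifier} with factor $K>0$ is a set $B$ of links with $|B|-1$ linearly independent ties in $B$, and with the following property. The common kernel of the ties is spanned by a vector $z\in\R^B$ such that
\[
z_b=1,\qquad z_{a^+}=K,\qquad z_{a^-}=-K
\]
for some links $b,a^+,a^-\in B$. We allow $b=a^+$.
\end{defi}

\begin{prop}\label{prop:amp}
The following amplifiers exist.
\begin{itemize}
\item[(i)] $|B|=2$ and $K=1$.
\item[(ii)] $|B|=n+1$ and $K=K_n$, for $n\ge3$, with ties of at most three links. Here $K_1=K_2=K_3=1$ and $K_k=K_{k-1}+K_{k-3}$.
\item[(iii)] $|B|=n+2$ and $K=n^{(1/2+o(1))n}$, for all $n$.
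\end{itemize}
\end{prop}

\begin{proof}
For (i), use the single tie $\{a^+,a^-\}$, and put $b=a^+$.

For (ii), start with links $1,\ldots,n$ and the ties $\{1,2\}$, $\{2,3\}$ and $\{k-3,k-1,k\}$ for $4\le k\le n$. Their kernel is spanned by $z_k=(-1)^{k-1}K_k$. Put $b=1$ and $a=n$.

For (iii) we use the theorem of Alon and V\~u \cite{AV97}: the largest absolute value of an entry of $Q^{-1}$, over all invertible $0/1$-matrices $Q$ of order $n$, is $K=n^{(1/2+o(1))n}$. Let it be attained at position $(a,k)$. Take the rows of the $n\times(n+1)$ matrix $(Q\ \ e_k)$ as ties. Their kernel is spanned by $z=(-Q^{-1}e_k,\,1)$. Let $b$ be the last link.

In both (ii) and (iii) we have $|z_a|=K$. Add a new link $a'$ and the tie $\{a,a'\}$. Then $z_{a'}=-z_a$, and we label these two links as $a^\pm$ according to sign.
\end{proof}

We now close the cycle. Given an amplifier, add two links $e,h$, so that $L=|B|+2$. Choose the gains
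\[
\gamma_l=\|z\|^2\quad\text{for } l\in B,\qquad \gamma_e=\gamma_h=1.
\]
Then $Z=(z,\mathbf e_e,\mathbf e_h)$ satisfies \eqref{eq:norm}, where $\mathbf e_l$ denotes the unit vector of link $l$. Give the local source at $l$ the slope $1/\gamma_l$. Add three sources of slope $1$, with routes
\begin{equation}\label{eq:three}
\{b,e\},\qquad\{e,h\},\qquad\{a^+,a^-,h\}.
\end{equation}
Only the last source uses the second protocol. It multiplies the price of one of the two links $a^\pm$ by $1+\delta$, and perceives all other prices correctly. Accordingly we put $G:=\pm\delta K$. Demands and capacities are given by \eqref{eq:real}. The resulting network $\mathcal N(G,t)$ has spread $|G|/K$.

\begin{prop}\label{prop:cycle}
For any amplifier the following holds.
\begin{itemize}
\item[(i)] For $G<-13$ and all sufficiently large $t$, the network $\mathcal N(G,t)$ has several equilibria.
\item[(ii)] For all sufficiently large $t$, the family $\mathcal N(\cdot,t)$ has a simple Hopf point at some $G=G_t$, and $G_t\to139$ as $t\to\infty$. For $G$ slightly above $G_t$, the equilibrium $p^*$ is hyperbolic and unstable.
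\end{itemize}
\end{prop}

\begin{proof}
Let $N_0$ be the contribution of all sources other than the ties. Source $i$ contributes $d_i(Z^Tr_i)(Z^T\tilde r_i)^T$ to $Z^TN_0Z$. The local sources add up to the identity, by \eqref{eq:norm}. For the first two routes in \eqref{eq:three}, the vectors $Z^Tr_i=Z^T\tilde r_i$ are $(1,1,0)^T$ and $(0,1,1)^T$. For the last route, $z_{a^+}+z_{a^-}=0$ implies
\[
Z^Tr_i=(0,0,1)^T,\qquad Z^T\tilde r_i=(G,0,1)^T.
\]
Therefore
\begin{equation}\label{eq:red}
Z^TN_0Z=\begin{pmatrix}2&1&0\\1&3&1\\G&1&3\end{pmatrix},
\end{equation}
with characteristic polynomial
\[
\chi(\lambda):=\det(\lambda+Z^TN_0Z)=\lambda^3+8\lambda^2+19\lambda+13+G.
\]
For $G<-13$, lemma \ref{lem:stiff} gives $\det N<0$ when $t$ is large. Lemma \ref{lem:box} then proves (i).

At $G=139$ we have $\chi=(\lambda+8)(\lambda^2+19)$. The root $\lambda=\mathrm i\sqrt{19}$ is simple, and
\[
\re\frac{d\lambda}{dG}=-\re\frac1{\chi'(\lambda)}=\frac{38}{|\chi'(\lambda)|^2}>0.
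\]
Apply the implicit function theorem to the polynomial of lemma \ref{lem:stiff}, near $1/t=0$. The simple root persists, and so does its transverse crossing, at a value $G_t\to139$. A third eigenvalue stays near $-8$. All remaining eigenvalues have large negative real parts. This proves (ii).
\end{proof}

\section{Main results: proofs}\label{sec5}

We prove theorems \ref{thm:four} and \ref{thm:tol} first. The uniqueness statement of the latter is used in theorem \ref{thm:conv}.

\begin{proof}[\textbf{Proof of theorem \ref{thm:four}}]
For (i), we show that every term in \eqref{eq:CB} is nonnegative. This is clear unless $2\in I$ and $J$ contains the source with route $\{4,1,2\}$. In that case expand both determinants along the column of that source. Extend the vector of cofactors by zero outside $I$, to obtain $\zeta\in\R^4$. Then
\begin{equation}\label{eq:zeta}
\det R_{IJ}\det\tilde R_{IJ}=\sigma^2+(\kappa-1)\,\sigma\zeta_2,\qquad \sigma:=\zeta_1+\zeta_2+\zeta_4.
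\end{equation}
We may assume $\zeta_2\ne0$. The other columns are then independent, and $\zeta$ spans their orthogonal complement in $\R^I$. In $\R^4$, this line is defined by equations of the two forms $\zeta_l=0$ and $\zeta_l+\zeta_{l+1}=0$, the latter with $l\le3$. Hence $\zeta$ is supported on a single interval of the path $1,2,3,4$, where it alternates with constant modulus. It follows that
\[
\zeta_1/\zeta_2\in\{0,-1\},\qquad \zeta_4/\zeta_2\in\{0,1\}.
\]
Thus $\sigma\zeta_2\ge0$, and \eqref{eq:zeta} is nonnegative.

The term in \eqref{eq:CB} for which $J$ consists of the local sources of $I$ is positive. So all principal minors of $N(p)$ are positive, for all $p$. By univalence, $c-y$ has only one zero.

For (ii) and (iii), take the amplifier of proposition \ref{prop:amp}(i), with
\[
a^-=1,\qquad a^+=b=2,\qquad e=3,\qquad h=4.
\]
For $G>0$, the network $\mathcal N(G,t)$ is the ring \eqref{eq:ring} with $\kappa=1+G$. Proposition \ref{prop:cycle}(ii) and the Hopf theorem provide periodic solutions. For $G$ slightly above $G_t$, the only equilibrium is hyperbolic and unstable. Every convergent solution lies on its stable manifold, which has measure zero. This proves (ii). Lemma \ref{lem:super} proves (iii).
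\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:tol}}]
Assume spread at most $\delta\le\delta_0(L)$, and let $|I|=|J|=k$. The columns of $R_{IJ}$ have norm at most $\sqrt k$. Those of $\tilde R_{IJ}-R_{IJ}$ have norm at most $\delta\sqrt k$. Multilinearity and Hadamard's inequality give
\[
|\det\tilde R_{IJ}-\det R_{IJ}|\le k^{k/2}\bigl((1+\delta)^k-1\bigr)\le 2\delta L^{L/2+1}\le\epsilon:=2^{-L/2-1}.
\]
Now $\det R_{IJ}$ is an integer, so that $|\det R_{IJ}|\le(\det R_{IJ})^2$. Compare $N$ with $S:=\sum_id_ir_ir_i^T$, which is positive definite by (A3). Formula \eqref{eq:CB} yields
\begin{equation}\label{eq:rel}
|\det N_I-\det S_I|\le\epsilon\det S_I
\end{equation}
for all $I$ and all $p$. In particular $\det N_I>0$, and the equilibrium is unique by univalence.

Let $P(\lambda)=\det(\lambda+\Gamma N)$ and $P_0(\lambda)=\det(\lambda+\Gamma S)=\prod_l(\lambda+\mu_l)$. All $\mu_l$ are positive. For $\re\lambda\ge0$ we have $|\lambda|+\mu_l\le\sqrt2\,|\lambda+\mu_l|$. Expanding both polynomials in principal minors, we obtain from \eqref{eq:rel}
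\[
|P(\lambda)-P_0(\lambda)|\le\epsilon P_0(|\lambda|)\le\epsilon\,2^{L/2}|P_0(\lambda)|=\tfrac12|P_0(\lambda)|.
\]
Hence $P$ has no zero with $\re\lambda\ge0$. This proves linear stability, and \eqref{eq:lower}.

For the converse take the amplifier of proposition \ref{prop:amp}(iii), with $n=L-4$. Then $K=L^{(1/2+o(1))L}$. Proposition \ref{prop:cycle}(i) gives several equilibria at spread $14/K$. Proposition \ref{prop:cycle}(ii) and lemma \ref{lem:super} give an unstable equilibrium and a stable periodic orbit at spread below $140/K$. Together with \eqref{eq:lower}, this proves \eqref{eq:sharp}.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:conv}}]
In the variables $\Gamma^{-1}p$ the Jacobian is $-M$, with $M=N\Gamma$. By \eqref{eq:N},
\begin{equation}\label{eq:M}
M_{lk}=\gamma_k\sum_{i:\ k,l\in R_i}d_i\tilde r_{ik}.
\end{equation}
The local source at $k$ only contributes to the diagonal. Hence $0\le M_{lk}<M_{kk}$ for $l\ne k$.

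In case (ii), each source contributes to at most one off-diagonal entry of column $k$. Therefore $\sum_{l\ne k}M_{lk}<M_{kk}$, uniformly on the box of lemma \ref{lem:box}. On that box the flow contracts the $\ell^1$-distance at an exponential rate. This proves (ii), and also (i) for $L\le2$.

Let $L=3$ and $\{j,k,l\}=\{1,2,3\}$. In the second additive compound of $-M$, the column indexed by $\{j,k\}$ has diagonal entry $-M_{jj}-M_{kk}$. Its other two entries are $\pm M_{lj}$ and $\pm M_{lk}$. The columns are therefore strictly diagonally dominant. The autonomous convergence theorem proves (i).

For (iii) we construct a Lyapunov function for the velocity $w:=\Gamma^{-1/2}\dot p$. Differentiation of \eqref{eq:dual} gives
\begin{equation}\label{eq:w}
\dot w=-\sum_i\alpha_i\,(\tilde u_i\cdot w)\,u_i\,,
\end{equation}
where
\[
u_i=\frac{\Gamma^{1/2}r_i}{\|\Gamma^{1/2}r_i\|},\qquad
\tilde u_i=\frac{\Gamma^{1/2}\tilde r_i}{\|\Gamma^{1/2}r_i\|},\qquad
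\alpha_i=d_i\|\Gamma^{1/2}r_i\|^2.
\]
Spread at most $\delta$ implies $\|\tilde u_i-u_i\|\le\delta$. On the box of lemma \ref{lem:box} we have $\alpha_i\ge\alpha_*$ for some $\alpha_*>0$.

Let $\mathcal U$ be the set of unit vectors in the directions $\Gamma^{1/2}r$, for all nonzero $r\in\{0,1\}^L$. Let $\mathcal F$ be the finite family of subspaces spanned by subsets of $\mathcal U$, including $\{0\}$. Define
\[
\theta:=\min\{\dist(u,F)\,:\,F\in\mathcal F,\ u\in\mathcal U\setminus F\}\in(0,1],\qquad s_k:=(\theta/8)^{L-k}.
\]
These numbers only depend on $L$ and the gains. Assume $\delta\le\delta_*:=\min\{s_0,\delta_0(L)\}$. With weights $\omega_0=1$ and $\omega_k=1+s_k^2$ for $1\le k\le L$, put
\begin{equation}\label{eq:V}
V(w):=\max_{F\in\mathcal F}\ \omega_{\dim F}\,\dist(w,F)^2 .
\end{equation}
Then $\|w\|^2\le V(w)\le2\|w\|^2$.

Fix $w\ne0$, and let $F$ attain the maximum. Let $k=\dim F<L$, and let $v$ be the orthogonal projection of $w$ onto $F^\perp$. Comparison with the subspace $\{0\}$ gives $\|w\|^2\le\omega_k\|v\|^2$. Hence
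\begin{equation}\label{eq:near}
\|w-v\|\le s_k\|v\|,\qquad\|w\|\le2\|v\|.
\end{equation}
For $u_i\notin F$, comparison with $F+\R u_i$ gives
\[
\omega_k\|v\|^2\ \ge\ \omega_{k+1}\Bigl(\|v\|^2-\frac{(u_i\cdot v)^2}{\dist(u_i,F)^2}\Bigr).
\]
Since $(\omega_{k+1}-\omega_k)/\omega_{k+1}\ge s_{k+1}^2/4$, we conclude that
\begin{equation}\label{eq:far}
|u_i\cdot v|\ge\tfrac12\theta s_{k+1}\|v\|=4s_k\|v\|.
\end{equation}
On the other hand, \eqref{eq:near} and $\delta\le s_k$ imply
\[
|\tilde u_i\cdot w-u_i\cdot v|\le\delta\|w\|+\|w-v\|\le3s_k\|v\|.
\]
Together with \eqref{eq:far}, this shows
\[
(u_i\cdot v)(\tilde u_i\cdot w)\ge4s_0^2\|v\|^2\qquad\text{for } u_i\notin F.
\]
For $u_i\in F$ the same product vanishes. By (A3) the vectors $u_i$ span $\R^L$, so at least one of them lies outside $F$. Therefore \eqref{eq:w} yields
\[
\frac d{dt}\dist(w,F)^2=2\,v\cdot\dot w\le-8\alpha_*s_0^2\,\dist(w,F)^2.
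\]
This holds for every maximizer in \eqref{eq:V}. The upper right derivative of $V(w(t))$ is thus at most $-8\alpha_*s_0^2\,V$. Consequently $\dot p$ decays exponentially, and $p$ converges exponentially to an equilibrium. That equilibrium is unique by the proof of theorem \ref{thm:tol}, since $\delta\le\delta_0(L)$.

Finally let the gains be equal. If $r\in\{0,1\}^L$ lies outside $F\in\mathcal F$, then $\dist(r,F)^2$ is a quotient of two positive integer Gram determinants. The denominator is at most $L^{\dim F}\le L^{L-1}$. Since $\|r\|^2\le L$, we obtain $\theta\ge L^{-L/2}$. Thus $(8L^{L/2})^{-L}$ is at most $s_0$. It is also at most $\delta_0(L)$. This completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:univ}}]
We may assume that $\Omega$ is centered at the origin. Approximate $g(\xi)+\xi$ within $\varepsilon/2$, in $C^1(\Omega)$, by a polynomial map $f$. Powers of linear forms span all polynomials. Moreover, any function $\psi$ can be written as
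\[
\psi(s)=\varphi_1(s)+\varphi_2(-s),\qquad \varphi_1(s)=\psi(s)-Cs,\quad\varphi_2(s)=-Cs.
\]
Taking $C$ large, we see that each component $f_k(\xi)-f_k(0)$ is a finite sum of terms
\begin{equation}\label{eq:ridge}
\varphi(\ell\cdot\xi),\qquad \ell\in[-1,1]^d,
\end{equation}
where $\varphi$ is smooth, $\varphi(0)=0$, and $\varphi'<0$ near the interval $\ell\cdot\Omega$.

Take $d$ disjoint amplifiers with factor $K\ge2/\delta$. Denote their kernel vectors by $z^m$, and their distinguished links by $b_m,a^\pm_m$. For each term \eqref{eq:ridge} of each component $f_k$, we enlarge the network as follows.

For $m=1,\ldots,d$, add two new links $\nu^\pm_m$ to amplifier $m$, with the ties $\{\nu_m^+,a_m^-\}$ and $\{\nu_m^-,a_m^+\}$. The ties remain independent, and $z^m$ extends by the values $\pm K$ at $\nu_m^\pm$. Add a source of the second protocol with route
\[
\{b_k,\nu_1^+,\nu_1^-,\ldots,\nu_d^+,\nu_d^-\}.
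\]
Let the second protocol multiply the price of $\nu_m^\pm$ by $1+\delta_m^\pm$. Choose $\delta_m^\pm\in[0,2/K]$ such that $K(\delta^+_m-\delta^-_m)$ is the $m$-th component of $\ell-e_k$. On all other links its price map is the identity.

When all terms have been treated, put $Z=(z^1,\ldots,z^d)$, and give the links of amplifier $m$ the gain $\|z^m\|^2$. Then \eqref{eq:norm} holds. The source associated with the term \eqref{eq:ridge} of $f_k$ satisfies
\begin{equation}\label{eq:rw}
Z^Tr_i=e_k,\qquad Z^T\tilde r_i=\ell.
\end{equation}
Add one local source per link. Choose $p^*$ so large that $p^*+Z\Omega$ lies in the positive orthant, and let $q_i^*=q_i(p^*)$. We prescribe demands for the prices in a fixed small neighborhood of that set. Up to additive constants they are
\[
\varphi(q-q_i^*),\qquad -(q-q_i^*)/\gamma_l,\qquad -t(q-q_i^*),
\]
for the sources \eqref{eq:rw}, the local sources and the ties, respectively. With large additive constants these functions are positive, and they extend to smooth demands satisfying (A2). Put $c=y(p^*)-\Gamma^{-1}Zf(0)$. These capacities are positive if the constants of the local sources are large enough.

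Near $p^*+Z\Omega$, system \eqref{eq:dual} now reads
\[
\dot p=\Gamma\bigl(\Phi(p)-tT^TT(p-p^*)\bigr),
\]
with a smooth map $\Phi$ independent of $t$. In the coordinates \eqref{eq:coord} this becomes
\[
\dot\xi=Z^T\Phi(p),\qquad t^{-1}\dot\eta=-H\eta+t^{-1}H^{-1}T\Gamma\Phi(p).
\]
The critical manifold $\eta=0$ is normally attracting, because $H$ is positive definite. By \eqref{eq:norm} and \eqref{eq:rw}, its reduced vector field is $Z^T\Phi(p^*+Z\xi)=f(\xi)-\xi$. For large $t$, Fenichel's theorem \cite{Fen79} provides a normally attracting, locally invariant graph over $\Omega$. The vector field on that graph converges to the reduced one in $C^1$. This proves the theorem.
\end{proof}

We point out one limitation. The sharp asymptotics \eqref{eq:sharp} concern uniqueness and linear stability, uniformly in the gains. Our tolerance $\delta_*$ for global convergence is smaller, and it depends on the gains. We do not know whether global convergence holds up to the scale \eqref{eq:sharp}.

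\section{Three examples}\label{sec6}

\subsection{An explicit ring}

Consider the ring \eqref{eq:ring} with $G=200$ and $t=1000$, so that $\kappa=201$. The four routes carry demands $w_i/q$ with weights $4000,\,4,\,4,\,203^2$, in this order. The local sources have weights $\tfrac12,\tfrac12,1,1$. Gains and capacities are
\[
\gamma=(2,2,1,1),\qquad c=(2203.5,\ 2205.5,\ 5,\ 206).
\]
The unique equilibrium is $p^*=(1,1,1,1)$, where
\[
\Gamma N=\begin{pmatrix}2003&2402&0&2\\2002&2405&2&2\\0&1&3&1\\1&201&1&3\end{pmatrix}.
\]
The characteristic polynomial is
\[
\det(\lambda+\Gamma N)=\lambda^4+4414\,\lambda^3+34461\,\lambda^2+80502\,\lambda+854454.
\]
Its first two Hurwitz determinants are positive. The third is negative, because $34461\cdot80502<4414\cdot854454$. Hence two eigenvalues have positive real part, and two have negative real part. Almost every solution fails to converge.

\subsection{Several equilibria with 21 links}

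The sequence of proposition \ref{prop:amp}(ii) begins with
\[
1,\,1,\,1,\,2,\,3,\,4,\,6,\,9,\,13,\,19,\,28,\,41,\,60,\,88,\,129,\,189,\,277,\,406.
\]
Take $n=18$, so that $K=406$ and $L=21$. Let the second protocol overestimate the price of $a^-$ by the factor $31/30$. Then $G=-406/30<-13$. By proposition \ref{prop:cycle}(i) there are several equilibria, for large $t$.

All utilities are logarithmic, all routes have at most three links, and the routing matrix has full row rank. Since $21\log(31/30)<0.69<\log2$, condition \eqref{eq:old} holds. The equilibrium with $\det N<0$ persists under small changes of the capacities. By Sard's theorem we may therefore also assume that all equilibria are nondegenerate. The degree argument of lemma \ref{lem:box} then gives at least three of them.

\subsection{A stable limit cycle with 28 links}

The same sequence continues with
\[
595,\ 872,\ 1278,\ 1873,\ 2745,\ 4023,\ 5896.
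\]
For $n=25$ we have $K=5896$ and $L=28$. Proposition \ref{prop:cycle}(ii) and lemma \ref{lem:super} give an asymptotically stable periodic orbit, at spread
\[
\delta<\frac{140}{5896}<0.024<\frac{\log2}{28}<2^{1/28}-1.
\]
Again \eqref{eq:old} holds. The network oscillates because a single source overestimates a single price by less than $2.4$ percent.

\begin{thebibliography}{TWLC10}

\bibitem[AV97]{AV97} N.~Alon and V.~H.~V\~u. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A} \textbf{79} (1997), 133--160.

\bibitem[Fen79]{Fen79} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} \textbf{31} (1979), 53--98.

\bibitem[Fie19]{Fie19} B.~Fiedler. Global Hopf bifurcation in networks with fast feedback cycles. arXiv preprint, 2019.

\bibitem[GN65]{GN65} D.~Gale and H.~Nikaid\^o. The Jacobian matrix and global univalence of mappings. \emph{Math. Ann.} \textbf{159} (1965), 81--93.

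\bibitem[KMT98]{KMT98} F.~P.~Kelly, A.~K.~Maulloo and D.~K.~H.~Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. \emph{J. Oper. Res. Soc.} \textbf{49} (1998), 237--252.

\bibitem[Kuz04]{Kuz04} Yu.~A.~Kuznetsov. \emph{Elements of Applied Bifurcation Theory}. Third edition, Springer, New York, 2004.

\bibitem[LM95]{LM95} M.~Y.~Li and J.~S.~Muldowney. On R.~A.~Smith's autonomous convergence theorem. \emph{Rocky Mountain J. Math.} \textbf{25} (1995), 365--379.

\bibitem[LL99]{LL99} S.~H.~Low and D.~E.~Lapsley. Optimization flow control I: basic algorithm and convergence. \emph{IEEE/ACM Trans. Networking} \textbf{7} (1999), 861--874.

\bibitem[Sma76]{Sma76} S.~Smale. On the differential equations of species in competition. \emph{J. Math. Biol.} \textbf{3} (1976), 5--7.

\bibitem[Smi86]{Smi86} R.~A.~Smith. Some applications of Hausdorff dimension inequalities for ordinary differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{104} (1986), 235--259.

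\bibitem[TWLC05]{TWLC05} A.~Tang, J.~Wang, S.~H.~Low and M.~Chiang. Network equilibrium of heterogeneous congestion control protocols. In \emph{Proc. IEEE INFOCOM}, 2005.

\bibitem[TWLC07]{TWLC07} A.~Tang, J.~Wang, S.~H.~Low and M.~Chiang. Equilibrium of heterogeneous congestion control: existence and uniqueness. \emph{IEEE/ACM Trans. Networking} \textbf{15} (2007), 824--837.

\bibitem[TWLC10]{TWLC10} A.~Tang, X.~Wei, S.~H.~Low and M.~Chiang. Equilibrium of heterogeneous congestion control: optimality and stability. \emph{IEEE/ACM Trans. Networking} \textbf{18} (2010), 844--857.

\end{thebibliography}

\end{document}
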